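\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}

\title{\sc Lower semicontinuity and backward Lebesgue points of supersolutions to doubly nonlinear nonlocal equations: the sharp ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak supersolutions of equations modeled on $\partial_t(|u|^{q-1}u)+(-\Delta)^s_pu=0$, with a measurable kernel and a tail that is only integrable in time. All of them have lower semicontinuous representatives if and only if $q(n-sp)\le n(p-1)+sp$. The representative is always attained in the mean from the past, at every point, if and only if $\max\{1,q\}(n-sp)\le n(p-1)$. For the other exponents, and supersolutions that are locally bounded below, we prove an estimate of optimal order at every point. We also show that the exceptional points form a null set for the $n$-dimensional parabolic Hausdorff measure, and that the dimension $n$ cannot be lowered.

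\medskip
\noindent Key words: Doubly nonlinear equation, fractional $p$-Laplacian, supersolutions, Lebesgue points, critical exponents.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35R11, 35B65, 35B33, 35K65, 35K67.
\end{abstract}

\section{Introduction}
This article is concerned with the pointwise values of weak supersolutions to
\begin{equation}\label{eq}
\partial_t(|u|^{q-1}u)+\cL u=0\quad\text{in }\Omega_T=\Omega\times(0,T),\qquad 1<p<\infty,\quad q>0.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain,
\[
\cL u(x,t)=\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy,
\]
and $K$ is a measurable function such that, for some $s\in(0,1)$ and $\Lambda\ge1$,
\[
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-n-sp}.
\]

Banerjee, Garain and Kinnunen \cite{BGK} considered weak supersolutions that are bounded in all of $\R^n\times(0,T)$. They proved that such a function agrees with its lower semicontinuous regularization $u_*$ at its Lebesgue points, and that $u_*$ is the essential limit inferior of $u$ from the past. This leaves two questions. Is boundedness needed? Which points are Lebesgue points? Every bounded nondecreasing function of $t$ is a supersolution, so a result valid at all points can only involve averages over the past.

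We answer both questions in terms of the exponents
\[
q_S=\frac{n(p-1)+sp}{(n-sp)_+},\qquad q_c=\frac{n(p-1)}{(n-sp)_+},
\]
which are infinite for $sp\ge n$. No boundedness assumption is needed exactly when $q\le q_S$, and a local lower bound suffices for every $q$. Our main result, Theorem \ref{main}, shows that if $\max\{1,q\}\le q_c$, then
\begin{equation}\label{intro}
\lim_{r\to0}\fint_{t_0-r^{sp}}^{t_0}\fint_{B_r(x_0)}|u-u_*(x_0,t_0)|^{p-1}\,dx\,dt=0
\end{equation}
at \emph{every} point where $u_*$ is finite. For all other exponents \eqref{intro} can fail, even for bounded supersolutions. In that range we find the optimal order of the error on flat cylinders and the optimal bound for the dimension of the exceptional set.

For local equations, semicontinuity and recovery from the past were studied by Kinnunen and Lindqvist \cite{KL}, Kuusi \cite{Ku} and Liao \cite{L1}. When $q=1$ or $p=2$, Liao also recovers $u_*$ at every point from limits of certain integral averages \cite[Proposition 3.1]{L1}. This is the closest predecessor of Theorem \ref{main} that we know. The nonlocal elliptic case is due to Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP}, and mixed operators are treated in \cite{GK}.

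Local boundedness with a time-integrable tail is known for linear equations \cite{KW}; see \cite{KWZ} for $q=1$ and \cite{DF} for $p=2$. Shang and Zhang \cite[Corollary 1.5]{SZ} proved it for nonnegative subsolutions of \eqref{eq} when $p-1<q<q_S$. Our part here is a single proof for all $0<q\le q_S$, including the endpoint, and a counterexample for $q>q_S$. Harnack inequalities for \eqref{eq} were recently obtained by Savchenko, Skrypnik and Yevgenieva \cite{SSY} for $q<p-1$ and by Cassanello, De Filippis and Stanko \cite{CDS} for $q<q_c$. These concern nonnegative solutions, whereas \eqref{intro} concerns $u-u_*(x_0,t_0)$, which may change sign in every neighborhood of the point. The condition $1\le q_c$ means $p\ge 2n/(n+s)$, the threshold for conservation of mass in the work of V\'azquez \cite{V}.

We use the ``good term'' of the nonlocal energy estimate \cite{CCV} and levels that move in time to absorb the tail \cite{KW,L2}. Lemma \ref{DG} is a sign-changing version of \cite[Lemma 3.2]{CDS}, whose authors credit the approach to Liao. Our levels must cross the value where the equation degenerates. We handle this by bi-Lipschitz approximations of the nonlinearity that improve along the iteration. To reach $q_c$, including the endpoint, we adapt the test functions with small exponents that Grigor'yan and Sun \cite{GS} used for elliptic Liouville theorems.

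Section 2 contains the definitions and statements, and Section 3 the energy estimates. The positive results are proved in Section 4 and their sharpness in Section 5.

\section{Preliminaries and main results}
Write $\beta(\sigma)=|\sigma|^{q-1}\sigma$, $\A(\sigma)=|\sigma|^{p-2}\sigma$, $\sigma_\pm=\max\{\pm\sigma,0\}$ and
\[
\E_t(v,\phi)=\frac12\iint_{\R^{2n}}\A(v(x)-v(y))(\phi(x)-\phi(y))K\,dx\,dy,\qquad
\Tail(v)=\int_{\R^n}\frac{|v(y)|^{p-1}\,dy}{(1+|y|)^{n+sp}}.
\]
Unless stated otherwise, $c,C>0$ depend only on the data $n,p,q,s,\Lambda$.

\begin{Definition}
A measurable function $u:\R^n\times(0,T)\to\R$ is a weak supersolution of \eqref{eq} if
\[
u\in L^\infty_{\loc}(0,T;L^{q+1}_{\loc}(\Omega))\cap L^p_{\loc}(0,T;W^{s,p}_{\loc}(\Omega)),\qquad \Tail(u(\cdot,t))\in L^1_{\loc}(0,T),
\]
and, for every nonnegative $\phi\in C_c^\infty(\Omega_T)$,
\begin{equation}\label{weak}
-\iint\beta(u)\partial_t\phi\,dx\,dt+\int\E_t(u,\phi)\,dt\ge0.
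\end{equation}
\end{Definition}

Up to a factor $2$ in the normalization of $K$, this class contains that of \cite{BGK}. If $k\in\R$ and $h,r,\vartheta>0$, then $v(x,t)=h^{-1}(u(x_0+rx,t_0+\vartheta t)-k)$ is, in the same sense, a weak supersolution of
\begin{equation}\label{scaled}
\partial_tb(v)+\cL v=0,\qquad b(\sigma)=\frac{r^{sp}}{\vartheta h^{p-1}}\bigl(\beta(k+h\sigma)-\beta(k)\bigr).
\end{equation}
The new kernel has the same constant $\Lambda$, and we keep the notation $\E_t$.

Put $\chi=n/(n-sp)$ if $sp<n$ and $\chi=q+1$ otherwise. Then $q\le q_S$ means $q+1\le p\chi$. The fractional Sobolev inequality \cite{DPV} gives
\begin{equation}\label{sob}
\|f\|_{L^{p\chi}(B_\rho)}\le C\|f\|_{W^{s,p}(B_\rho)},\qquad \tfrac12\le\rho\le1.
\end{equation}

For $z_0=(x_0,t_0)$ let
\[
Q_r(z_0)=B_r(x_0)\times(t_0-r^{sp},t_0+r^{sp}),\qquad Q_r^-(z_0;\theta)=B_r(x_0)\times(t_0-\theta r^{sp},t_0),
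\]
and $u_*(z_0)=\lim_{r\to0}\essinf_{Q_r(z_0)}u$. If $u_*(z_0)=+\infty$, then $u$ has the essential limit $+\infty$ at $z_0$. If $u_*(z_0)$ is finite, set
\[
\Theta(z_0,\theta)=\limsup_{r\to0}\Bigl(\fint_{Q_r^-(z_0;\theta)}|u-u_*(z_0)|^{p-1}\,dx\,dt\Bigr)^{\frac1{p-1}}.
\]
We call $z_0$ a \emph{backward Lebesgue point} if $\Theta(z_0,\theta)=0$ for one, and hence every, $\theta>0$. Let $\mathcal N(u)$ be the set of points where $u_*$ is finite and this fails. Finally, $\mathcal P^n$ is the Hausdorff measure obtained from coverings by cylinders $Q_r(z)$ with weight $r^n$. On a time slice it is comparable to Lebesgue measure.

\begin{Theorem}\label{main}
Let $p>1$, $q>0$, and let $u$ be a weak supersolution of \eqref{eq} that is locally essentially bounded below. Let $z_0\in\Omega_T$ be any point with $k=u_*(z_0)<\infty$. Put
\[
(m,\omega)=(q,1)\ \text{ if }k=0,\qquad (m,\omega)=(1,|k|^{q-1})\ \text{ if }k\ne0.
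\]
\begin{itemize}
\item[(i)] If $m\le q_c$, then $z_0$ is a backward Lebesgue point.
\item[(ii)] If $m>q_c$, then $\Theta(z_0,\theta)\le C(\theta/\omega)^{1/(m+1-p)}$. This holds for all $\theta>0$ if $k=0$, and for $0<\theta\le c|k|^{q+1-p}$ if $k\neq0$.
\end{itemize}
\end{Theorem}

In particular, $\Theta(z_0,\theta)\to0$ as $\theta\to0$ in all cases. This yields the second part of the next theorem.

\begin{Theorem}\label{lsc}
Let $u$ be a weak supersolution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $q\le q_S$, then $u$ is locally essentially bounded below in $\Omega_T$.
\item[(ii)] Let $q>0$ be arbitrary and $u$ locally essentially bounded below. Then $u=u_*$ at every Lebesgue point of $u$, so $u_*$ is a lower semicontinuous representative. At every $z_0\in\Omega_T$,
\[
u_*(z_0)=\essliminf_{(x,t)\to z_0,\ t<t_0}u(x,t).
\]
\end{itemize}
\end{Theorem}

Since $q_c\le q_S$, we obtain $\mathcal N(u)=\emptyset$ for every weak supersolution when $\max\{1,q\}\le q_c$. For general exponents the exceptional set is small.

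\begin{Theorem}\label{exc}
Let $p,q,u$ be as in Theorem \ref{main}. Then $\mathcal P^n(\mathcal N(u))=0$. Moreover, outside a set of $\sigma$-finite $\mathcal P^n$-measure, every $z_0$ with $u_*(z_0)<\infty$ satisfies
\[
\lim_{r\to0}\fint_{Q_r(z_0)}|u-u_*(z_0)|^{p-1}\,dx\,dt=0.
\]
\end{Theorem}

Nondecreasing functions of $t$ with countably many jumps show that the second assertion is optimal. The last theorem deals with the sharpness of the other statements.

\begin{Theorem}\label{sharp}
Let $K=|x-y|^{-n-sp}$, $sp<n$ and $z_0=(x_0,t_0)\in\Omega_T$.
\begin{itemize}
\item[(a)] If $q>q_S$, there is a weak supersolution with $u_*\equiv-\infty$. It has no lower semicontinuous representative in any open set.
\item[(b)] Let $(k,m)$ be $(0,q)$ or $(1,1)$, and suppose that $m>q_c$. There is a bounded weak supersolution with $u_*(z_0)=k$ and $\Theta(z_0,\theta)\ge c\,\theta^{1/(m+1-p)}$ for $0<\theta\le1$.
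\item[(c)] If $\max\{1,q\}>q_c$ and $0<\vartheta<1$, there is a bounded weak supersolution for which $\{x:(x,t_0)\in\mathcal N(u)\}$ has Hausdorff dimension at least $(1-\vartheta)n$.
\item[(d)] For every $q>0$ there is a weak supersolution $u\ge1$ with $u_*(z_0)\le2$ such that $\limsup_{r\to0}\fint_{Q_r^-(z_0;1)}u^\ell\,dx\,dt=\infty$ for all $\ell>p-1$.
\end{itemize}
\end{Theorem}

The restriction $sp<n$ is automatic in (a)--(c). We do not address the optimality of the power $p-1$ in \eqref{intro} when $sp\ge n$. Statements for subsolutions follow by changing the sign of $u$.

\section{The energy estimates}
We begin with the time derivative. Differential inequalities in $t$ are understood in distributions, and may be integrated between almost every pair of times.

\begin{Lemma}\label{chain}
Let $v$ be a weak supersolution of \eqref{scaled}. Let $F(\sigma,t)$ be of one of the following types:
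\begin{itemize}
\item[(a)] $F=F(\sigma)$ is Lipschitz, nonincreasing, and zero for large $\sigma$;
\item[(b)] $F=(\lambda(t)-g(\sigma))_+$, with $\lambda$ absolutely continuous and $g:\R\to\R$ increasing and bi-Lipschitz.
\end{itemize}
Put $H(\sigma,t)=\int_\sigma^\infty F(\xi,t)\,db(\xi)$. Thus $H_t=0$ in case (a), while in case (b)
\[
H_t=\lambda'(t)D,\qquad D=\bigl(b(\kappa(t))-b(\sigma)\bigr)_+,\qquad \kappa=g^{-1}(\lambda).
\]
For every nonnegative Lipschitz function $\zeta$ with compact support in the domain of the equation,
\begin{equation}\label{chain1}
\iint\bigl(H(v,t)\partial_t\zeta+\zeta H_t(v,t)\bigr)\,dx\,dt+\int\E_t(v,\zeta F(v,t))\,dt\ge0.
\end{equation}
In particular, for a nonnegative, compactly supported Lipschitz function $\psi=\psi(x)$,
\begin{equation}\label{chain2}
\frac{d}{dt}\int\psi H(v,t)\,dx\le\E_t(v,\psi F(v,t))+\int\psi H_t(v,t)\,dx.
\end{equation}
\end{Lemma}

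\begin{proof}
Let $\Omega'$ be a relatively compact open subset of the spatial domain. For $\phi$ supported in a fixed compact subset of $\Omega'$,
\[
|\E_t(v,\phi)|\le C'\|v\|_{W^{s,p}(\Omega')}^{p-1}\|\phi\|_{W^{s,p}(\Omega')}+C'\Tail(v)\|\phi\|_{L^1},
\]
where $C'$ also depends on these sets. Hence $\int\E_t(v,\phi)\,dt$ is continuous along sequences that converge in $L^p(W^{s,p})$ and are bounded in $L^\infty(L^1)$.

Let $\phi=\zeta F(v,t)$ and $\phi^h(t)=\fint_t^{t+h}\phi$. By mollification, $\phi^h$ is an admissible test function for small $h>0$. Since $F$ is nonincreasing in $\sigma$,
\[
\bigl(b(v(t))-b(v(t-h))\bigr)F(v(t),t)\le H(v(t-h),t)-H(v(t),t).
\]
Therefore
\[
0\le\int\E_t(v,\phi^h)\,dt+\iint\frac{\zeta(t+h)H(v(t),t+h)-\zeta(t)H(v(t),t)}{h}\,dx\,dt.
\]
Now let $h\to0$. In case (b) we use that $H$ is a $C^1$ function of $\lambda$ with derivative $D=O(1+|v|^q)$, that $|v|^q\in L^\infty(L^1)$ locally, and that the difference quotients of $\lambda$ converge in $L^1$.
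\end{proof}

Next we estimate the nonlocal term for functions of type (b), following the computation of \cite{DKP}. For $j\ge0$ let $\rho_j=\frac12+2^{-j-1}$. Fix cutoff functions $0\le\psi_j\le1$ that equal $1$ in $B_{\rho_{j+1}}$, vanish outside $B_{(\rho_j+\rho_{j+1})/2}$, and satisfy $|\nabla\psi_j|\le2^{j+3}$.

\begin{Lemma}\label{energy}
Let $v\in W^{s,p}(B_2)$ have finite tail. Let $g$ be Lipschitz with $L^{-1}\le g'\le L$, and put $w=(g(\kappa)-g(v))_+$, where $\kappa\in\R$. Then
\begin{multline*}
\E_t(v,\psi_j^pw)+cL^{1-p}\|w\|^p_{L^{p\chi}(B_{\rho_{j+1}})}\le CL^{p-1}2^{jp}\int_{B_{\rho_j}}w^p\,dx\\
+\Bigl(C2^{j(n+p)}\int_{B_2}(\kappa-v)_+^{p-1}dy+C_1\Tail((\kappa-v)_+)-c_1\Tail((v-\kappa)_+)\Bigr)\int\psi_j^pw\,dx,
\end{multline*}
with positive constants depending only on the data.
\end{Lemma}

\begin{proof}
Write $\psi=\psi_j$, $\phi=\psi^pw$ and $I=\A(v(x)-v(y))(\phi(x)-\phi(y))$. First let $x,y\in B_{\rho_j}$, and assume by symmetry that $v(x)\le v(y)$. If $v(y)\ge\kappa$, then
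\[
I=-(v(y)-v(x))^{p-1}\phi(x)\le-\tfrac12L^{1-p}(\psi w)(x)^p-\tfrac12(v(y)-\kappa)^{p-1}\phi(x).
\]
If $v(y)<\kappa$, put $\Delta=w(x)-w(y)$ and $\bar\psi=\max\{\psi(x),\psi(y)\}$. Then $\Delta/L\le v(y)-v(x)\le L\Delta$ and
\begin{align*}
\phi(x)-\phi(y)&\ge\bar\psi^p\Delta-p\bar\psi^{p-1}w(x)|\psi(x)-\psi(y)|,\\
|(\psi w)(x)-(\psi w)(y)|&\le\bar\psi\Delta+w(x)|\psi(x)-\psi(y)|.
\end{align*}
Young's inequality gives
\[
I\le-cL^{1-p}|(\psi w)(x)-(\psi w)(y)|^p+CL^{p-1}w(x)^p|\psi(x)-\psi(y)|^p.
\]
If $x\in\operatorname{supp}\psi$ and $y\notin B_{\rho_j}$, then $I\le\A(\kappa-v(y))\phi(x)$ and $|x-y|\ge2^{-j-3}$. Moreover, for $x\in B_1$ we always have $|x-y|\le1+|y|$, and $|x-y|\ge(1+|y|)/3$ if $|y|\ge2$. Integrate these bounds and apply \eqref{sob} to $\psi w$.
\end{proof}

The exponent $q_c$ enters through the following weighted estimate. Suppose that $m\in\{1,q\}$ and $p-1<m\le q_c$. Put
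\[
\alpha=1+\frac{sp}{m+1-p},\qquad N=\frac{pm}{m+1-p}.
\]
For $0<\gamma\le\frac12\min\{p-1,1/\alpha\}$, $R\ge2$ and $0<\eta<1$, define
\begin{equation}\label{weights}
\Psi(x)=(1+|x|)^{-\alpha\gamma}\Bigl(1-\frac{|x|}R\Bigr)_+^N,\qquad F(\sigma)=(\sigma+2\eta)^{-\gamma}(1-\sigma)_+\quad(\sigma\ge-\eta),
\end{equation}
and let $F(\sigma)=F(-\eta)$ for $\sigma<-\eta$.

\begin{Lemma}\label{weighted}
If $v\in W^{s,p}(B_{2R})$ has finite tail and $v\ge-\eta$ in $B_{2R}$, then
\[
\E_t(v,\Psi F(v))\le C\int_{\{v<1\}\cap B_R}\Psi\,(v+2\eta)^{m-\gamma}\,dx+e(\gamma,R)+C(\eta,R)\Tail(v_-).
\]
Here $C$ depends only on the data, $e$ is independent of $v$ and $\eta$, and $\lim_{\gamma\to0}\lim_{R\to\infty}e(\gamma,R)=0$.
\end{Lemma}

\begin{proof}
The left-hand side is the integral over $\{v(x)>v(y)\}$ of $IK$, where
\[
I=(v(x)-v(y))^{p-1}\bigl(\Psi(x)F(v(x))-\Psi(y)F(v(y))\bigr).
\]
It suffices to consider pairs with $I>0$. For these, $x\in B_R$ and $v(x)<1$. If $v(y)<-\eta$, then $|y|\ge2R$ and $I\le C(\eta)v_-(y)^{p-1}$. Such pairs give the tail term.

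Otherwise put $V=v+2\eta$ and $\xi=(1-\Psi(y)/\Psi(x))_+$. From $I>0$ we get $1-\xi\le(V(y)/V(x))^\gamma$. Bernoulli's inequality then yields $v(x)-v(y)\le V(x)\xi/\gamma$. The second factor in $I$ is at most $F(v(x))\Psi(x)\xi$, so
\[
I\le2\gamma^{1-p}\xi^p\,\Psi(x)V(x)^{p-1-\gamma}.
\]
With $\zeta=1-|x|/R$ we have
\[
\xi\le\alpha\gamma\log\Bigl(1+\frac{|x-y|}{1+|x|}\Bigr)+\frac N\zeta\min\Bigl\{1,\frac{|x-y|}R\Bigr\},
\]
and consequently
\[
P(x):=\gamma^{1-p}\int_{\R^n}\frac{\xi^p\,dy}{|x-y|^{n+sp}}\le C\gamma(1+|x|)^{-sp}+C\gamma^{1-p}R^{-sp}\zeta^{-p}.
\]
By Young's inequality, $V^{p-1-\gamma}P\le V^{m-\gamma}+P^\nu$ with $\nu=(m-\gamma)/(m+1-p)$. We have $p\nu\le N$, and $m\le q_c$ gives
\[
\alpha\gamma+sp\nu=\gamma+\frac{spm}{m+1-p}\ge\gamma+n.
\]
Thus $\int_{B_R}\Psi P^\nu\,dx\le C\gamma^{\nu-1}+C(\gamma)R^{-\gamma}$. This proves the lemma, because $\nu-1\ge\frac{p-1}{2(m+1-p)}$.
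\end{proof}

\section{Proof of the main results}
We start with a De Giorgi type lemma. In it we assume that $b$ in \eqref{scaled} satisfies
\begin{equation}\label{holder}
A^{-1}|\sigma-\sigma'|^a\le|b(\sigma)-b(\sigma')|\le A|\sigma-\sigma'|^{1/a}\quad\text{on }[-1,1],
\end{equation}
with $a=\max\{q,1/q\}$ and $A=A(q)\ge1$.

\begin{Lemma}\label{DG}
There are $\tau_0,\varepsilon_1\in(0,1)$, depending only on the data, with the following property. Let $v$ be a weak supersolution of \eqref{scaled} near $\overline B_2\times[-\tau_0,\tau_0]$. Assume that $v\ge-1$ in this cylinder, $v_*(0,0)\le0$, and $\int_{-\tau_0}^{\tau_0}\Tail(v_-)\,dt\le\varepsilon_1$. Then
\[
\int_{-\tau_0}^0\Tail(v)\,dt\le C.
\]
\end{Lemma}

\begin{proof}
For $\kappa\le1$, the large bracket in Lemma \ref{energy} is at most $C2^{j(n+p)}+\Gamma(t)-f(t)$, where
\[
\Gamma=C\Tail(v_-),\qquad f=c_1\Tail((v-1)_+).
\]
Choose $\varepsilon_1$ so that $\int_{-\tau_0}^{\tau_0}\Gamma\le1/(4A)\le b(1)/4$. It is enough to show that $\int_{-\tau_0}^0f\le b(1)-b(-1)$. Suppose not, and choose $t_1<0$ with $\int_{-\tau_0}^{t_1}f=b(1)-b(-1)$. Define
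\[
\lambda(t)=b(-1)+\int_{-\tau_0}^t\bigl(f\mathbf 1_{(-\tau_0,t_1)}-\Gamma\bigr).
\]
Then $\lambda\le b(1)$, $\lambda'\le f-\Gamma$, $\int|\lambda'|\le3A$, and $\lambda\ge\frac34b(1)$ on $(t_1,\tau_0)$. Put
\[
\lambda_j=\lambda-\tfrac12b(1)(1-2^{-j}),\qquad h_j=\lambda_j-\lambda_{j+1}=b(1)2^{-j-2},
\]
\[
A_j(t)=\{x\in B_{\rho_j}:b(v)<\lambda_j(t)\},\qquad X_j=\esssup_{|t|<\tau_0}|A_j(t)|,\qquad Y_j=\int_{-\tau_0}^{\tau_0}|A_j(t)|\,dt.
\]

\textbf{Choice of the test function.} Let $\varepsilon=\varepsilon_04^{-j}$ with $\varepsilon_0\le1/(16A)$, so that $\varepsilon\le h_j/4$. Let $g$ interpolate $b$ piecewise linearly on a uniform partition of $[-1,1]$ whose mesh lies between $\frac12(\varepsilon/A)^a$ and $(\varepsilon/A)^a$. Extend $g$ with slope $1$. By \eqref{holder},
\[
g(\pm1)=b(\pm1),\qquad |g-b|\le\varepsilon\ \text{ on }[-1,1],\qquad L^{-1}\le g'\le L:=C\varepsilon^{-a^2}.
\]
We use Lemma \ref{chain} with $F=(\lambda_j-h_j/2-g(\sigma))_+$, and write $w,H,D$ for the functions evaluated at $v$. The corresponding level satisfies $\kappa\le1$. Hence $-1\le v<\kappa\le1$ wherever $w>0$ in $B_2$. It follows that in $B_{\rho_j}$
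\[
w\le2A\,\mathbf 1_{A_j(t)},\qquad |D-w|\le2\varepsilon\,\mathbf 1_{A_j(t)}.
\]
On $A_{j+1}(t)$ we have $w\ge h_j/4$ and
\[
H\ge\int_{b(v)}^{b(1)}(\lambda_j-h_j/2-\varepsilon-y)_+\,dy\ge h_j^2/32.
\]
Also $H=0$ in $B_2$ for $t$ close to $-\tau_0$. Since $\lambda'+\Gamma-f\le0$, Lemmas \ref{chain} and \ref{energy} give
\begin{equation}\label{dg1}
\frac d{dt}\int\psi_j^pH\,dx+cL^{1-p}h_j^p|A_{j+1}(t)|^{1/\chi}\le\bigl(CL^{p-1}2^{j(n+p)}+2\varepsilon|\lambda'|\bigr)|A_j(t)|.
\end{equation}

\textbf{Iteration.} Let $\delta=1-1/\chi$. Integrate \eqref{dg1}, and use $Y_j\le2X_j$ and $Y_{j+1}\le X_j^\delta\int|A_{j+1}(t)|^{1/\chi}dt$. We obtain
\begin{equation}\label{dg2}
X_{j+1}\le C_2\varepsilon_0X_j+C_3B^jY_j,\qquad Y_{j+1}\le C_3B^jX_j^{1+\delta}.
\end{equation}
Here $B,C_2\ge1$ depend only on the data, and $C_3$ also depends on $\varepsilon_0$. Set $M=(2B^2)^{1/\delta}$ and fix $\varepsilon_0$ so that also $C_2\varepsilon_0\le1/(2M)$.

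We claim that $X_j\le|B_1|M^{-j}$ for all $j$. This is clear for $j=0$. If it holds up to $j$, the next step follows from
\begin{equation}\label{dg3}
C_3B^jY_j\le\tfrac12|B_1|M^{-j-1}.
\end{equation}
For $j\ge1$, the second inequality in \eqref{dg2} bounds the left-hand side by $C2^{-j}M^{-j}$. So \eqref{dg3} holds for $j\ge j_0$, with $j_0$ depending only on the data. For $j<j_0$ it follows from $Y_j\le2\tau_0|B_1|$ by choosing $\tau_0$ small.

Thus $X_j\to0$, and $b(v)\ge b(1)/4$ almost everywhere in $B_{1/2}\times(t_1,\tau_0)$. This contradicts $v_*(0,0)\le0$.
\end{proof}

Now let $u,z_0,k,m,\omega$ be as in Theorem \ref{main}, and put
\[
v_r(x,t)=u(x_0+rx,t_0+r^{sp}t)-k.
\]
These are supersolutions of \eqref{scaled} with $b(\sigma)=\beta(k+\sigma)-\beta(k)$. For every $R>0$,
\begin{equation}\label{neg}
\esssup_{B_R\times(-R,R)}(v_r)_-\to0,\qquad \int_{-R}^R\Tail((v_r)_-)\,dt\to0\qquad\text{as }r\to0.
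\end{equation}
The first limit follows from the definition of $k$. The second integral equals
\[
\int_{|t-t_0|<Rr^{sp}}\int_{\R^n}\frac{(k-u)_+^{p-1}}{(r+|y-x_0|)^{n+sp}}\,dy\,dt.
\]
Given $\eta>0$, choose $\rho$ with $u\ge k-\eta$ in $Q_\rho(z_0)$. For small $r$ the part over $B_\rho(x_0)$ is at most $CR\eta^{p-1}$. The rest tends to zero because $\Tail(u)$ is locally integrable.

\begin{Lemma}\label{flat}
If $m\le p-1$, then $z_0$ is a backward Lebesgue point. If $m>p-1$, the estimate in Theorem \ref{main}(ii) holds. In both cases, for every $R>0$,
\begin{equation}\label{top}
\lim_{\tau\to0}\limsup_{r\to0}\fint_{-\tau}^0\int_{B_R}|v_r|^{p-1}\,dx\,dt=0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $h>0$, with $h\le|k|/2$ if $k\ne0$. The function $h^{-1}v_r(x,\omega h^{m+1-p}t)$ is a supersolution with nonlinearity $(\beta(k+h\sigma)-\beta(k))/(\omega h^m)$. This equals $\beta$ if $k=0$, and has derivative $q|1+h\sigma/k|^{q-1}$ otherwise. So \eqref{holder} holds. By \eqref{neg}, Lemma \ref{DG} applies for small $r$ and gives
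\[
\Theta(z_0,\theta_h)\le Ch,\qquad \theta_h=\tau_0\omega h^{m+1-p}.
\]
For $m>p-1$ this is the asserted estimate. If $m\le p-1$ and $h\le1$, then $\theta_h\ge\tau_0\omega$, and hence
\[
\Theta(z_0,\tau_0\omega)^{p-1}\le h^{m+1-p}\Theta(z_0,\theta_h)^{p-1}\le Ch^m.
\]
Let $h\to0$. Finally, the upper limit in \eqref{top} equals $|B_R|\Theta(z_0,\tau R^{-sp})^{p-1}$.
\end{proof}

The next lemma turns smallness in measure into smallness in the mean.

\begin{Lemma}\label{upgrade}
Let $I$ be a bounded interval. Suppose that, for every $\delta\in(0,1)$,
\begin{equation}\label{meas}
\lim_{r\to0}\esssup_{t\in I}|\{x\in B_1:v_r(x,t)>\delta\}|=0.
\end{equation}
Then $\int_I\Tail(v_r)\,dt\to0$. In particular, if \eqref{meas} holds for $I=(-1,-\tau)$ and every $\tau\in(0,1)$, then $z_0$ is a backward Lebesgue point.
\end{Lemma}

\begin{proof}
Use Lemmas \ref{chain} and \ref{energy} with $w=(2\delta-v_r)_+$ and $j=0$. For small $r$ we have $v_r\ge-\delta$ in $B_2\times I$. There $w\le3\delta$ and $0\le H\le3\delta(b(2\delta)-b(-\delta))$. By \eqref{meas}, $\int\psi_0^pw\,dx\ge c\delta$ for almost every $t\in I$. Integrating over $I$ and dividing by $\delta$, we find
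\[
\int_I\Tail((v_r-2\delta)_+)\,dt\le C\Bigl(b(2\delta)-b(-\delta)+|I|\delta^{p-1}+\int_I\Tail((v_r)_-)\,dt\Bigr).
\]
Let $r\to0$, using \eqref{neg}, and then $\delta\to0$. The last assertion follows from \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q_c>p-1$, Lemma \ref{flat} leaves only the case $p-1<m\le q_c$. We verify \eqref{meas} for $I=(-1,-\tau)$. In this proof $c$ and $C$ may depend on $k$, but not on $\gamma,R,\eta,r$.

Take $\Psi,F$ from \eqref{weights} and put $G(\sigma)=\int_{-\eta}^\sigma F\,db$. On $[-\eta,\infty)$ this function is nonnegative, nondecreasing, bounded and continuous. Since $|b(\sigma)|$ is comparable to $|\sigma|^m$ on $[-1,1]$,
\begin{equation}\label{G}
G(0)\le C\eta^{m-\gamma},\qquad G(\sigma)\ge F(\tfrac\sigma2)b(\tfrac\sigma2)\ge c(\sigma+2\eta)^{m-\gamma}\quad\text{for }\eta\le\sigma\le1.
\end{equation}
For small $r$ we have $v_r\ge-\eta$ in $B_{2R}\times(-1,0)$. Let $J_r(t)=\int\Psi G(v_r)\,dx$. As $G+H$ is constant, \eqref{chain2}, Lemma \ref{weighted} and \eqref{G} give
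\[
-J_r'\le CJ_r+e(\gamma,R)+CR^n\eta^{m-\gamma}+C(\eta,R)\Tail((v_r)_-)\quad\text{on }(-1,0).
\]
By Gronwall's inequality and \eqref{neg}, for almost all $-1<t<t'<0$,
\[
J_r(t)\le C\bigl(J_r(t')+e(\gamma,R)+R^n\eta^{m-\gamma}\bigr)+o(1)\quad\text{as }r\to0,
\]
uniformly in $t,t'$. Average over $t'\in(-\tau',0)$, where $\tau'<\tau$. Since $G$ is bounded and continuous, \eqref{top} implies
\[
\limsup_{\tau'\to0}\limsup_{r\to0}\fint_{-\tau'}^0J_r\,dt\le G(0)|B_R|.
\]
If $\eta\le\delta$, then $G(\delta)\ge c\delta^m$. Also $\Psi\ge c$ in $B_1$. We conclude that
\[
\delta^m\limsup_{r\to0}\esssup_{t\in I}|\{x\in B_1:v_r(x,t)>\delta\}|\le C\bigl(e(\gamma,R)+R^n\eta^{m-\gamma}\bigr).
\]
Let $\eta\to0$, then $R\to\infty$, and finally $\gamma\to0$. Lemma \ref{upgrade} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsc}]
We begin with (ii). At a Lebesgue point, $u_*(z_0)\le u(z_0)<\infty$, and $v_r\to u(z_0)-u_*(z_0)$ locally in measure. Fatou's lemma gives $u(z_0)-u_*(z_0)\le\Theta(z_0,\theta)$, and the right-hand side tends to zero with $\theta$. Similarly, if the essential limit inferior from the past exceeded $u_*(z_0)+\delta$ at some point, we would have $\Theta(z_0,\theta)\ge\delta$ for all $\theta$. This is impossible for $\delta>0$, and the reverse inequality is trivial.

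For (i), translate and rescale so that $u$ is a supersolution near $\overline B_2\times[-1,1]$. Constants may now depend on $u$, but not on $j$ or on the parameter $M\ge1$. Put $\Gamma=\Tail(u_-)$, $\ell=\max\{p,q+1\}$, $I_j=(-\rho_j,1)$ and
\[
\lambda_j(t)=-M\Bigl(2-2^{-j}+\int_{-1}^t\Gamma\Bigr),\qquad A_j(t)=\{x\in B_{\rho_j}:u<\lambda_j(t)\},
\]
\[
X_j=\esssup_{I_j}\int_{A_j(t)}|u|^{q+1}dx,\qquad Y_j=\int_{I_j}\int_{A_j(t)}|u|^\ell dx\,dt,\qquad Z_j=X_j+\int_{I_j}\|u\|^p_{L^{p\chi}(A_j(t))}dt.
\]
Let $\delta=1-1/\chi$. The condition $q+1\le p\chi$ gives $(\ell-p)/\delta\le q+1$. Since $|u|\ge1$ on $A_j(t)$, H\"older's inequality yields
\begin{equation}\label{YZ}
Y_j\le Z_j^{1+\delta}.
\end{equation}

Use Lemma \ref{chain} with $w=(\lambda_j-u)_+$. Where $w>0$,
\[
c|u|^{q-1}w^2\le H\le|u|^{q+1},\qquad D=|u|^q-|\lambda_j|^q,
\]
and $w\ge c2^{-j}|u|$ on $A_{j+1}(t)$. If $|u|\le2|\lambda_j|$, then $MD\ge cM^qw$. Otherwise $H\ge cM^qw$. Hence $C_1w\le MD+H$ for large $M$. As $\lambda_j'=-M\Gamma$, Lemma \ref{energy} shows that $y(t)=\int\psi_j^pH\,dx$ satisfies
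\[
y'+c2^{-jp}\|u\|^p_{L^{p\chi}(A_{j+1}(t))}\le\Gamma y+C2^{j(n+p)}\Bigl(\int_{A_j(t)}|u|^pdx+\int_{B_2}|u|^{p-1}dx\int_{A_j(t)}|u|\,dx\Bigr).
\]
Multiply by $\exp(-\int_{-1}^t\Gamma)$ and by a piecewise linear cutoff that vanishes at $-\rho_j$ and equals $1$ on $I_{j+1}$. The function $\int_{B_2}|u|^{p-1}dx$ belongs to $L^{p/(p-1)}(-1,1)$, and $|A_j(t)|\le X_j$. Integration and H\"older's inequality therefore give, for some $B>1$,
\[
Z_{j+1}\le CB^j\bigl(Y_j+Y_j^{1/p}X_j^{1-1/p}\bigr).
\]
As $M\to\infty$, $Y_0\to0$ and $X_0$ stays bounded, so $Z_1\to0$. The sequence $Z_j$ is nonincreasing. For large $M$, \eqref{YZ} thus gives $Z_{j+1}\le CB^jZ_j^{1+\delta/p}$ for $j\ge1$. Such a sequence tends to zero if $Z_1$ is small enough \cite[Chapter I, Lemma 4.1]{DB}. Hence $u\ge-CM$ almost everywhere in $B_{1/2}\times(-\frac12,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
For a Radon measure $\mu$ and an open set $U$, the Vitali covering lemma gives
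\[
\mathcal P^n\bigl(\{z\in U:\limsup_{r\to0}r^{-n}\mu(Q_r(z))>\varepsilon\}\bigr)\le C\mu(U)/\varepsilon.
\]
So $\mu(Q_r(z))=o(r^n)$ outside a set of $\sigma$-finite $\mathcal P^n$-measure. Such a set is Lebesgue null. If $\mu$ is absolutely continuous, shrinking $U$ shows that the set is also $\mathcal P^n$-null.

Fix a cylinder $B\times I_0\Subset\Omega_T$. The function
\[
E(x,t)=|u(x,t)|^{p-1}+\int_B\frac{|u(x,t)-u(y,t)|^p}{|x-y|^{n+sp}}\,dy
\]
is integrable on it. Hence $E_r:=r^{-n}\iint_{Q_{2r}(z_0)}E\to0$ at $\mathcal P^n$-almost every $z_0\in B\times I_0$. Fix such a point with $k=u_*(z_0)<\infty$.

For $i\in\mathbb N$ let $F_i(\sigma)=\min\{1,(i-\sigma)_+\}$. The left-hand side of \eqref{chain1}, for $u$ and $F_i$, defines a nonnegative Radon measure $\mu_i$. Take $i\ge k+2$ and $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$. Put
\[
\phi_r=\psi F_i(k+v_r),\qquad G(\sigma)=\int_0^\sigma F_i(k+\xi)\,db(\xi),\qquad J_r(t)=\int\psi G(v_r)\,dx.
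\]
By scaling, on $(-1,1)$ we have
\begin{equation}\label{J}
J_r'=-\E_t(v_r,\phi_r)+\nu_r,\qquad \nu_r\ge0,\qquad \nu_r((-1,1))\le r^{-n}\mu_i(Q_{2r}(z_0)).
\end{equation}
Now $0\le\phi_r\le1$ and $|\phi_r(x)-\phi_r(y)|\le|v_r(x)-v_r(y)|+C\min\{1,|x-y|\}$. Splitting according to whether $x_0+ry\in B$, and using H\"older's inequality, we get
\[
\int_{-1}^1|\E_t(v_r,\phi_r)|\,dt\le C(B,z_0)\Bigl(E_r+E_r^{1-1/p}+\int_{|t-t_0|<r^{sp}}\Tail(u)\,dt\Bigr)\to0.
\]
Thus $J_r(t)\le J_r(t')+o(1)$ for almost all $t<t'$. The function $G$ is continuous and bounded above, and $G(0)=0$. Averaging over $t'\in(-\tau',0)$ and using \eqref{top}, we obtain
\[
\limsup_{r\to0}\esssup_IJ_r\le0\quad\text{for }I=(-1,-\tau).
\]
By \eqref{neg}, $J_r\ge b(\delta)|\{v_r>\delta\}\cap B_1|-o(1)$ for $0<\delta<1$. So \eqref{meas} holds, and $z_0\notin\mathcal N(u)$.

Outside a further set of $\sigma$-finite measure, $\mu_i(Q_r(z_0))=o(r^n)$ for all $i$. Then \eqref{J} gives $J_r(t)\le J_r(t')+o(1)$ regardless of the order of $t$ and $t'$. Hence \eqref{meas} holds for $I=(-1,1)$, and Lemma \ref{upgrade} proves the second assertion.
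\end{proof}

\section{Counterexamples}
In this section $K=|x-y|^{-n-sp}$, $sp<n$ and $x_0=0$. Constants may depend on the parameters of the constructions. Let $\cL_\varepsilon$ be the operator with integration restricted to $|x-y|>\varepsilon$. For bounded Lipschitz $f$ and $\phi\in C_c^\infty(\R^n)$,
\[
\E(f,\phi)=\lim_{\varepsilon\to0}\int\phi\,\cL_\varepsilon f\,dx.
\]
This converts the pointwise inequalities below into weak ones. We also use
\begin{equation}\label{min}
\cL_\varepsilon\min\{f,M\}\ge\mathbf 1_{\{f<M\}}\cL_\varepsilon f.
\end{equation}

Suppose that $|D^2f|\le A$ in $B_\delta(x)$ and $cA\delta\le|\nabla f(x)|\le A\delta$. Then
\begin{equation}\label{pv}
|\cL_\varepsilon f(x)-\cL_{\varepsilon'}f(x)|\le CA^{p-1}\delta^{p-2}(\varepsilon')^{p-sp},\qquad0<\varepsilon<\varepsilon'\le\delta;
\end{equation}
compare \cite{KKL}. Indeed, the affine part of $f$ contributes zero by symmetry, and $|\A(a+e)-\A(a)|\le C(|a|+|e|)^{p-2}|e|$. For $p<2$ one also uses that $|z_1|^{p-2}$ is integrable on the unit sphere.

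The second part of the next lemma is known, and its proof is the inversion argument of \cite{FS,BMS}.

\begin{Lemma}\label{profiles}
\begin{itemize}
\item[(i)] Let $N\ge2$, $N(p-1)>sp$ and $W=(1-|x|^N)_+^N$. Then $|\cL_\varepsilon W|\le C$ for all $\varepsilon>0$, and $\cL_\varepsilon W\le CW^q$ for $\varepsilon<1/4$.
\item[(ii)] Let $0<\alpha<\frac{n-sp}{p-1}$ and $V=|x|^{-\alpha}$. Then $\cL_\varepsilon V\to c_\alpha|x|^{-\alpha(p-1)-sp}$ locally uniformly in $\R^n\setminus\{0\}$, with $c_\alpha>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $2\delta$ be the distance from $x$ to $\{0\}\cup\{|y|\ge1\}$. By \eqref{pv} with $A=C\delta^{N-2}$, the region $|x-y|<\delta$ contributes $O(\delta^{N(p-1)-sp})$. Outside it, $|W(x)-W(y)|\le C\min\{1,|x-y|^N\}$. This proves the first bound.

If $|x|<1$ is close to $1$, then $W(x)\le C\delta^N$, while $y\in B_{1/2}$ contributes at most $-c$. So $\cL_\varepsilon W(x)\le C\delta^{N(p-1)-sp}-c\le0$. Clearly $\cL_\varepsilon W\le0$ for $|x|\ge1$. At the remaining points $W\ge c$.

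(ii) Convergence follows from \eqref{pv}, and the form of the limit from homogeneity. At a unit vector $e$, replace the omitted ball by $\{|y-e|<\varepsilon|y|^{1/2}\}$. This changes the integral by $O(\varepsilon^{p-sp})$. The new set is invariant under $y\mapsto y/|y|^2$, and this substitution in $\{|y|>1\}$ gives
\[
c_\alpha=\int_{B_1}\frac{(1-|y|^\alpha)^{p-1}\bigl(|y|^{sp-n}-|y|^{-\alpha(p-1)}\bigr)}{|e-y|^{n+sp}}\,dy>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{(a)} Put $\alpha=sp/(q+1-p)$. Then $\alpha(p-1)+sp=\alpha q$, and $q>q_S$ means $\alpha p+sp=\alpha(q+1)<n$. Let $(x_j)$ be dense in $\R^n$ and $W_j=2^{j\alpha}W(2^j(x-x_j))$. Then
\[
\sum_j\bigl(\|W_j\|_{W^{s,p}(\R^n)}^p+\|W_j\|_{L^{q+1}(\R^n)}^{q+1}\bigr)<\infty.
\]
Let $U_J=\max_{j\le J}W_j$. Where $U_J=W_j$, we have $\cL_\varepsilon U_J\le\cL_\varepsilon W_j\le CU_J^q$ for small $\varepsilon$. Also $|U_J(x)-U_J(y)|^p\le\sum_j|W_j(x)-W_j(y)|^p$. By dominated convergence, $U=\sup_jW_j$ belongs to $W^{s,p}\cap L^{q+1}$ and satisfies $\cL U\le CU^q$ weakly. Hence
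\[
u=-\bigl(C'(T-t)\bigr)^{\frac1{q+1-p}}U(x)
\]
is a weak supersolution for large $C'$. It is essentially unbounded below in every open set.

\medskip
\textbf{(b)} We truncate a singular profile with separated variables, of the kind familiar from fast diffusion; see \cite{V}. Put
\begin{equation}\label{a}
\alpha=\frac{sp}{m+1-p},\qquad a(t)=\bigl(\eta(m+1-p)(t_0-t)_+\bigr)^{\frac1{m+1-p}}.
\end{equation}
Then $a'=-\eta a^{p-m}$ for $t<t_0$. The condition $m>q_c$ means $\alpha<(n-sp)/(p-1)$, so $\cL V=c_\alpha V^m$ with $c_\alpha>0$. Let
\[
u=k+\min\{1,a(t)V(x)\}.
\]
Since $u$ is bounded and $|\nabla u|\le C/|x|$, its energy on a ball is at most a constant times the integral of $|x|^{-sp}$ over that ball. On $\{aV<1\}$ we have $\partial_t\beta(u)\ge-C\eta a^{p-1}V^m$. By \eqref{min}, $u$ is a weak supersolution for small $\eta$. Clearly $u_*(z_0)=k$. For $|x|<r$ and $t_0-t\ge\theta r^{sp}/2$,
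\begin{equation}\label{lower}
u-k\ge\min\{1,c\,\theta^{1/(m+1-p)}\}.
\end{equation}
This proves (b).

\medskip
\textbf{(c)} Take $(k,m)=(0,q)$ if $q>1$ and $(k,m)=(1,1)$ otherwise. Thus $m\ge1$ and $m>q_c$. Keep \eqref{a}, and take $N\ge\alpha$ in Lemma \ref{profiles}. Put $d_j=\dist(x,2^{-j}\mathbb Z^n)$ and
\[
U=C_0+d_0^{-\alpha}\bigl(1-(4d_0)^N\bigr)_+^N,\qquad U_j(x)=2^{j\alpha}U(2^jx).
\]
For large $C_0$ we have $d_0^{-\alpha}+2^{-\alpha}C_0\le U\le d_0^{-\alpha}+C_0$. Hence $d_j^{-\alpha}\le U_j\le U_{j+1}$.

As in Lemma \ref{profiles}(i), $\cL_\varepsilon U$ converges boundedly on each set $\{d_0\ge\delta\}$. As $\rho\to0$, we have $\rho^\alpha U(\rho\,\cdot)\to V$ in $C^2_{\loc}(\R^n\setminus\{0\})$, and the tail of the difference tends to zero. By \eqref{pv}, $|x|^{\alpha m}\cL U(x)\to c_\alpha$ as $x\to0$. By periodicity, there is $M_0$ such that, off the lattice,
\begin{equation}\label{LU}
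\cL U\ge cU^m\ \text{ where }U\ge M_0,\qquad \cL U\ge-C\ \text{ elsewhere.}
\end{equation}

Let $g=a^\vartheta$, with $\eta$ so small that $g\le1/2$ on $(0,T)$. For a small $\gamma>0$ define $t_j\uparrow t_0$, $j\in\mathbb Z$, by $2^{j\alpha}a(t_j)^{1-\vartheta}=\gamma$. Set
\[
u=k-g+\min\{1,aU_j\}\quad\text{for }t_j<t<t_{j+1},\qquad u=k\quad\text{for }t\ge t_0.
\]
Consider $t_j<t<t_{j+1}$. Where $y:=aU_j>1$, both $\partial_tu$ and $\cL_\varepsilon u$ are nonnegative. Put $e=2^{j\alpha}a\le\gamma g$. Where $y<1$, \eqref{min} and \eqref{LU} give
\[
a^{m+1-p}\bigl(\partial_t\beta(u)+\cL u\bigr)\ge\eta\beta'(u)(\vartheta g-y)+
\begin{cases}cy^m,&y\ge M_0e,\\-Ce^m,&y<M_0e.\end{cases}
\]
Here $\beta'(u)$ is comparable to $|y-g|^{m-1}$. Require $M_0\gamma\le\vartheta/2$. There are three cases.
\begin{itemize}
\item If $y\ge\vartheta g$, the right-hand side is at least $(c-C\eta\vartheta^{1-m})y^m$. We fix $\eta$ so that this is nonnegative.
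\item If $M_0e\le y<\vartheta g$, both terms are nonnegative.
\item If $y<M_0e$, it is at least $(c\eta\vartheta-C\gamma^m)g^m$, which is nonnegative for small $\gamma$.
\end{itemize}
The jumps at the times $t_j$ are upward, and $u\to k$ locally in measure as $t\uparrow t_0$.

Put $r_j=a(t_j)^{1/\alpha}=c2^{-j/(1-\vartheta)}$, so that $t_0-t_j=Cr_j^{sp}$. Since $|\nabla u|\le C/d_j$ on $(t_j,t_{j+1})$, the local energy over this interval is at most $C2^{jsp}r_j^{sp}$. This is summable as $j\to\infty$. Hence $u$ is a bounded weak supersolution, and $u_*(\cdot,t_0)=k$.

On $\{d_j<r_{j+1}\}\times(t_j,t_{j+1})$ we have $u\ge k+1/2$. Therefore $(x,t_0)\in\mathcal N(u)$ whenever $x\in\Omega$ and $d_j(x)\le Cr_j$ for infinitely many $j$. Fix a dyadic cube in $\Omega$ and a rapidly increasing sequence $j_i$ with $j_1$ large. The condition holds for all points of the cube whose binary digits vanish at the places between $j_i$ and $j_i/(1-\vartheta)$, for every $i$. The uniform measure on the free digits gives each dyadic cube of side $2^{-l}$ mass at most $2^{-n(1-\vartheta-o(1))l}$. The mass distribution principle yields the dimension bound.

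\medskip
\textbf{(d)} Choose $0<\alpha<\min\{(n-sp)/p,\,n/(q+1)\}$. Then $V\in W^{s,p}_{\loc}\cap L^{q+1}_{\loc}$. Letting $M\to\infty$ in \eqref{min}, we see that $\cL V\ge0$ weakly in $\R^n$. Take $\lambda\ge4$ with $\lambda^\alpha\ge2$, and put
\[
r_j=\lambda^{-j},\qquad L_j=2^{j(p-1)}r_j^{-sp},\qquad t_j=t_0-\frac1{j^2L_j},\qquad P_j=1+\sum_{i=1}^j2^iW\Bigl(\frac x{r_i}-3e_1\Bigr).
\]
A ball of radius $r_j$ meets at most one of the supports in the sum. Lemma \ref{profiles}(i) and the bound $P_j\le1+2^j$ thus give $|\cL_\varepsilon P_j|\le CL_j$.

Let $h$ be continuous, with $h(t_{j_0})=1$ and $h'=C'L_j$ on $(t_j,t_{j+1})$ for $j\ge j_0$. Choose first $C'$ large, and then $j_0$ so large that $h\le2$. Then $hP_j$ is a supersolution on $(t_j,t_{j+1})$. Define
\[
u=1\ \ (t<t_{j_0}),\qquad u=hP_j\ \ (t_j<t<t_{j+1}),\qquad u=C''(1+V)\ \ (t>t_0).
\]
For large $C''$ all jumps are upward. The seminorms of the $P_j$ are bounded, because $\sum_i2^ir_i^{(n-sp)/p}<\infty$. So $u$ is a weak supersolution. For each $t<t_0$ we have $u\le2$ near $x=0$, and hence $u_*(z_0)\le2$. On the other hand, for $\ell>p-1$,
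\[
\fint_{Q^-_{4r_j}(z_0;1)}u^\ell\,dx\,dt\ge cj^{-2}2^{j(\ell+1-p)}\to\infty.\qedhere
\]
\end{proof}

\begin{Remark}
Let $Q_r'=B_r(x_0)\times(t_0-2\theta r^{sp},t_0-\theta r^{sp})$. The preprint version of \cite[Theorem 2.14]{BGK} states that $u_*(z_0)=\lim_{r\to0}\essinf_{Q'_r}u$ for some fixed $\theta>0$. By Theorem \ref{main}, this holds for every $\theta$ when $\max\{1,q\}\le q_c$. For the other exponents, \eqref{lower} shows that it can fail for every $\theta$. An infimum over $\theta$, as in \cite[Theorem 3.1]{L1}, is then needed.
\end{Remark}

\end{document}
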